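# Phase Transitions and Limit Distributions for Empirical Entropic Optimal Transport with Vanishing Regularization on Countable Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study empirical entropic optimal transport on countable spaces when the regularization parameter $\lambda_n$ vanishes as the sample size $n$ grows. The value follows the unregularized limit law, a supremum of Gaussian variables, whenever $\lambda_n\mathcal N(n)\to0$ for an explicit entropy $\mathcal N(n)$ of the marginals. This covers every $\lambda_n=O(n^{-1/4})$. The value is asymptotically normal once $\lambda_n\log n$ exceeds an explicit constant. For equal marginals neither condition can be weakened, and between the two regimes a weak limit need not exist. On finite spaces we identify all intermediate limit laws. For the plan we prove a functional central limit theorem over $\lambda\in[0,\infty]$, provided that the unregularized plan has connected support. Without this condition the unregularized plan is asymptotically Gaussian for almost all marginals, but not for all. The proofs rest on sensitivity bounds whose constants depend neither on the cost nor on the regularization.

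***Keywords:*** Optimal transport, entropy regularization, phase transition, central limit theorem, sensitivity analysis

***MSC 2020 subject classification:*** Primary 60F05, 60B12, 62E20; Secondary 90C31, 94A17

## 1 Introduction

Since the work of Cuturi (2013), optimal transport (OT) is often computed with an added entropy penalty, whose weight is chosen small so that the solution stays close to the original one. The penalized and the unpenalized problem, however, have different limit distributions. Statistical inference therefore requires knowing which of them applies at a given sample size.

Let $\mathcal X,\mathcal Y$ be countable and let $c\colon\mathcal X\times\mathcal Y\to\mathbb R$ be bounded. For a pair $m=(r,s)$ of probability measures on $\mathcal X$ and $\mathcal Y$, with set of couplings $\Pi(m)$, the *entropy regularized OT (EROT) value* is
$$
EROT^\lambda(m)=\min_{\pi\in\Pi(m)}\ \langle c,\pi\rangle+\lambda M(\pi),\qquad M(\pi)=\sum_{x,y}\pi_{xy}\log\frac{\pi_{xy}}{r_xs_y}.
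$$
For $\lambda>0$ the minimizer $\pi^\lambda(m)$ is the *EROT plan*, and $S^\lambda(m)=\langle c,\pi^\lambda(m)\rangle$ is the *Sinkhorn cost*. For $\lambda=0$ we obtain the value $OT(m)$, and $\pi^0(m)$ denotes the optimal plan of least mutual information $M$.

Let $\hat m_n=(\hat r_n,\hat s_n)$ be the empirical measures of two independent samples of size $n$. We assume throughout that the population measures have full support and satisfy the Borisov–Dudley–Durst condition
$$
\sum_x\sqrt{r_x}+\sum_y\sqrt{s_y}<\infty. \tag{BDD}
$$
Then $G_n=\sqrt n(\hat m_n-m)$ converges weakly in $\ell^1$ to a centered Gaussian element $G$. We are interested in the plan $\pi^\lambda(\hat m_n)$ and in
$$
T_n(\lambda)=\sqrt n\,\big(EROT^\lambda(\hat m_n)-EROT^\lambda(m)\big).
$$

For fixed $\lambda>0$ the limits are Gaussian. This was shown on finite spaces by Bigot et al. (2019) and Klatt et al. (2020), on countable spaces by Hundrieser, Klatt and Munk (2021), cited below as HKM, and for bounded measurable costs by González-Sanz and Hundrieser (2023). For $\lambda=0$ one has instead
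$$
T_n(0)\xrightarrow{\ \mathcal D\ }\sigma_0(G),\qquad \sigma_0(h)=\sup_{u\in\mathcal S_0}\langle u,h\rangle, \tag{1.1}
$$
where $\mathcal S_0$ is the set of OT potentials (Sommerfeld and Munk, 2018; Tameling et al., 2019; Hundrieser et al., 2024). Limit laws for the unregularized plan are known on finite spaces (Klatt et al., 2022; Liu et al., 2023).

HKM show that (1.1) persists for $\lambda_n=o(n^{-1/2})$. Their Section 6 poses two problems on vanishing regularization. The first is whether $T_n(\lambda_n)$ converges for larger $\lambda_n$ when the potentials are not unique, and where the transition to normality takes place. The second is to find limit laws for the plan on countable spaces when $\lambda\searrow0$ or $\lambda=0$. Later limit theorems for vanishing or zero regularization (Mordant, 2024; González-Sanz et al., 2026; Kono, 2026) concern Euclidean densities with unique potentials and do not apply to these problems.

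We address both. For the value, the answer involves the quantities
$$
\mathcal N_r(n)=\sum_x\varphi(\sqrt n\,r_x),\qquad \varphi(a)=(1+a)\log(1+a)-a\log a,\qquad \mathcal N=\min(\mathcal N_r,\mathcal N_s),
$$
$$
\Delta(c)=\sup_{x,x',y,y'}\big[c(x,y')+c(x',y)-c(x,y)-c(x',y')\big].
$$
Theorem 3.1 states that
$$
\lambda_n\mathcal N(n)\to0\quad\Longrightarrow\quad T_n(\lambda_n)\xrightarrow{\ \mathcal D\ }\sigma_0(G),
$$
$$
\liminf_n\lambda_n\log n\ge\Delta(c)\quad\Longrightarrow\quad T_n(\lambda_n)\text{ is asymptotically normal}.
$$
For every non-degenerate $r=s$, both conditions are necessary if the conclusion is to hold for all costs (Theorem 3.3). Thus the transition never occurs at the scale $n^{-1/2}$, and its earliest possible position depends on the tails of the marginals (Table 1). On finite spaces it occurs at the scale $1/\log n$, through an explicit family of limit laws (Theorem 3.2).

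**Table 1.** Range of $\lambda_n$ in which the unregularized limit law holds for every bounded cost.

| Measure $r$ | Order of $\mathcal N_r(n)$ | Sharp condition for $r=s$ |
|---|---|---|
| finite support | $\log n$ | $\lambda_n=o(1/\log n)$ |
| geometric | $\log^2n$ | $\lambda_n=o(1/\log^2n)$ |
| $r_k\asymp k^{-a}$, $a>2$ | $n^{1/(2a)}$ | $\lambda_n=o(n^{-1/(2a)})$ |
| all measures satisfying (BDD) | $o(n^{1/4})$ | $\lambda_n=O(n^{-1/4})$ |

For the plan we show that, if $\pi^0(m)$ has connected support, then
$$
\sqrt n\,\big(\pi^\lambda(\hat m_n)-\pi^\lambda(m)\big)\xrightarrow{\ \mathcal D\ }L^\lambda G\qquad\text{as a process in }\lambda\in[0,\infty]
$$
(Theorem 3.5). Here $L^\lambda G$ is the electrical current with sources $G$ and conductances $\pi^\lambda(m)$. This includes the unregularized plan and every sequence $\lambda_n\to0$. Without connectedness, the unregularized plan has a Gaussian limit for every cost and almost all marginals (Theorem 3.6). The exceptional set is needed, since a unique optimal plan can fail to have any limit law (Section 4.3).

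Our method is a sensitivity analysis that is uniform in $c$ and $\lambda$. The points of $\mathcal X\sqcup\mathcal Y$ can be ordered so that the difference of two EROT plans carries little mass across every cut of the order. This gives a universal Lipschitz bound for the plan. Combined with a coding argument, it gives a modulus of continuity for the mutual information, from which $\mathcal N(n)$ arises.

Section 2 collects preliminaries, Section 3 contains the main results, and Section 4 gives examples. Section 5 develops the sensitivity analysis and Section 6 discusses what remains open. The longer proofs are in the appendix.

**Notation.** We regard $m$ as a vector on $V=\mathcal X\sqcup\mathcal Y$ and pairs $e=(x,y)$ as edges of a bipartite graph on $V$. For $u=(\alpha,\beta)\in\mathbb R^V$ we write $u_e=\alpha_x+\beta_y$. Thus
$$
\mathcal S_0=\{u\in\ell^\infty(V): u_e\le c_e\text{ for all }e,\ \langle u,m\rangle=OT(m)\}.
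$$
The operator $A$ maps an array to its two marginals, $H$ is Shannon entropy, and $KL$ is relative entropy. Let $\mathbb T$ be the space of $h\in\ell^1(V)$ that sum to zero over $\mathcal X$ and over $\mathcal Y$, and let $\mathbb T_{\rm fin}$ be its dense subspace of finitely supported vectors. Let $\mathbb T_n$ be the set of $h$ for which $m+h/\sqrt n$ is a pair of probability measures of finite entropy. The space $\ell^1_{r\oplus s}$ has norm $\|d\|_{r\oplus s}=\sum_{x,y}(r_x+s_y)|d_{xy}|$.

## 2 Preliminaries on Entropic Optimal Transport

**Proposition 2.1 (Structure of EROT).** *Let $m=(r,s)$ be any pair of probability measures of finite entropy.*

*(i) For $\lambda>0$ there are potentials $u^\lambda=(\alpha^\lambda,\beta^\lambda)$ with $\langle\alpha^\lambda,r\rangle=\langle\beta^\lambda,s\rangle=EROT^\lambda(m)/2$ and $\|u^\lambda\|_\infty\le3\|c\|_\infty$ such that*
$$
\pi^\lambda_{xy}=r_xs_y\exp\big((u^\lambda_{xy}-c_{xy})/\lambda\big). \tag{2.1}
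$$
*Every $m$-integrable $u$ satisfies*
$$
EROT^\lambda(m)\ge\langle u,m\rangle-\lambda\Big(\sum_{x,y}r_xs_ye^{(u_{xy}-c_{xy})/\lambda}-1\Big). \tag{2.2}
$$

*(ii) The map $m\mapsto EROT^\lambda(m)$ is $\|c\|_\infty$-Lipschitz in $\ell^1(V)$.*

*(iii) With $\pi^\infty=r\otimes s$, the map $\lambda\mapsto\pi^\lambda(m)\in\ell^1$ is continuous on $[0,\infty]$, and*
$$
EROT^\lambda(m)=OT(m)+\int_0^\lambda M(\pi^\ell(m))\,d\ell. \tag{2.3}
$$

*Proof.* Parts (i) and (ii) follow from Proposition 2.1, Remark 2.2 and Lemma 5.1 of HKM, because the Schrödinger equations bound the oscillation of each potential by $2\|c\|_\infty$.

For (iii), the set $\Pi(m)$ is compact in $\ell^1$, and $M$ is lower semicontinuous, strictly convex and bounded by $H(r)$ on it. Hence, if $\lambda_k\to\lambda$, every cluster point of $\pi^{\lambda_k}$ equals $\pi^\lambda$. For $\lambda=0$ this uses $M(\pi^{\lambda_k})\le M(\pi^0)$, and for $\lambda=\infty$ it uses $M(\pi^{\lambda_k})\to0$. Finally, $\lambda\mapsto EROT^\lambda(m)$ is concave and continuous with supergradient $M(\pi^\lambda)$, which gives (2.3). ∎

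By complementary slackness, both components of any $u\in\mathcal S_0$ have oscillation at most $2\|c\|_\infty$. Hence $\sigma_0$ is Lipschitz on $\mathbb T$. The support of $G$ is all of $\mathbb T$, since $\langle u,G\rangle$ is degenerate only if both components of $u$ are constant.

**Lemma 2.2 (Delta method).** *Let $\Phi_n$ be maps from $\mathbb T_n$ to a Banach space with a common Lipschitz constant $K$. Suppose that $\Phi_n(h)\to\Phi(h)$ for each $h\in\mathbb T_{\rm fin}$. Then $\Phi$ extends to a Lipschitz map on $\mathbb T$, and*
$$
\Phi_n(G_n)=\Phi(G_n)+o_P(1)\xrightarrow{\ \mathcal D\ }\Phi(G).
$$
*The same holds along subsequences.*

*Proof.* Each $h\in\mathbb T_{\rm fin}$ lies in $\mathbb T_n$ for large $n$. So $\Phi$ is $K$-Lipschitz and extends by density. By tightness, given $\epsilon>0$, there are $h_1,\dots,h_k\in\mathbb T_{\rm fin}$ such that $G_n$ lies within $\epsilon$ of one of them with probability at least $1-\epsilon$. On this event, $\|\Phi_n(G_n)-\Phi(G_n)\|\le2K\epsilon+\max_j\|\Phi_n(h_j)-\Phi(h_j)\|$. ∎

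## 3 Main Results

From now on $(\lambda_n)$ is a positive sequence tending to zero. We write $T_n(\lambda_n)=\Psi_n(G_n)$, where
$$
\Psi_n(h)=\sqrt n\,\big(EROT^{\lambda_n}(m+h/\sqrt n)-EROT^{\lambda_n}(m)\big).
$$
These maps have a common Lipschitz constant by Proposition 2.1(ii).

### 3.1 Distributional Limits for the Empirical Entropic Optimal Transport Value

**Theorem 3.1 (The two regimes).**

*(i) There are random variables $R_n=O_P(\mathcal N(n))$, not depending on $c$, such that*
$$
|T_n(\lambda)-T_n(0)|\le\lambda R_n\qquad\text{for all }\lambda>0. \tag{3.1}
$$
*If $\lambda_n\mathcal N(n)\to0$, and in particular if $\lambda_n=O(n^{-1/4})$, then*
$$
T_n(\lambda_n)\xrightarrow{\ \mathcal D\ }\sigma_0(G)\qquad\text{and}\qquad\sqrt n\,\big(S^{\lambda_n}(\hat m_n)-S^{\lambda_n}(m)\big)\xrightarrow{\ \mathcal D\ }\sigma_0(G).
$$

*(ii) If $\liminf_n\lambda_n\log n\ge\Delta(c)$, then $T_n(\lambda_n)=\langle u^{\lambda_n},G_n\rangle+o_P(1)$. Consequently, the bounded Lipschitz distance between the law of $T_n(\lambda_n)$ and the centered normal law with variance $\operatorname{Var}_r[\alpha^{\lambda_n}]+\operatorname{Var}_s[\beta^{\lambda_n}]$ tends to zero.*

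*Proof.* (i) Proposition 5.2 and (5.2) give, for every $\lambda>0$,
$$
\sqrt n\,\big|M(\pi^\lambda(\hat m_n))-M(\pi^\lambda(m))\big|\le3\max(1,\|G_n\|_1)\big(\mathcal N_r(n)+\mathcal N_{\hat r_n}(n)\big).
$$
The same bound holds with $s$ in place of $r$. Let $R_n$ be the smaller of the two bounds. Since $\varphi$ is concave, $\mathbb E\,\mathcal N_{\hat r_n}(n)\le\mathcal N_r(n)$, and likewise for $s$. Hence $R_n=O_P(\mathcal N(n))$, and (3.1) follows from (2.3).

As $S^\lambda=EROT^\lambda-\lambda M(\pi^\lambda)$, the bound (3.1) holds for the Sinkhorn cost with $2\lambda R_n$. Both limits now follow from (1.1). Finally, $\varphi(a)/\sqrt a$ is bounded and vanishes at infinity. So (BDD) and dominated convergence give $\mathcal N(n)=o(n^{1/4})$.

(ii) By Proposition 5.3(ii), Lemma 2.2 applies to $\Psi_n-\langle u^{\lambda_n},\cdot\rangle$ with limit zero. The variable $\langle u^{\lambda_n},G_n\rangle$ is a normalized sum of independent, uniformly bounded variables, so the Lindeberg theorem completes the proof. ∎

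On finite spaces the transition can be described completely. By Cominetti and San Martín (1994), the potentials $u^\lambda$ then converge as $\lambda\searrow0$ to an element $u^0\in\mathcal S_0$, called the centroid. Put $\delta_e=c_e-u^0_e$. By (2.1), $\lambda\log\pi^\lambda_e\to-\delta_e$. For $\tau\in[0,\infty]$ define
$$
\mathcal S_\tau=\{u\in\mathcal S_0: c_e-u_e\ge\min(\delta_e,\tau)\text{ for all }e\},\qquad\sigma_\tau(h)=\sup_{u\in\mathcal S_\tau}\langle u,h\rangle.
$$
Let $\tau^*$ be the least $\tau$ for which the edges with $\delta_e\le\tau$ connect $V$.

**Theorem 3.2 (The transition on finite spaces).** *Let $\mathcal X,\mathcal Y$ be finite and let $\frac12\lambda_n\log n\to\tau\in[0,\infty]$. Then*
$$
T_n(\lambda_n)\xrightarrow{\ \mathcal D\ }\sigma_\tau(G).
$$
*For $\tau\ge\tau^*$ the limit is the centered normal variable $\langle u^0,G\rangle$. For $\tau<\tau^*$ it has strictly positive mean.*

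*Proof.* The convergence follows from Proposition 5.3(iii) and Lemma 2.2.

Let $u\in\mathcal S_\tau$ and $v=u-u^0$. Then $v_e\le0$ whenever $\delta_e\le\tau$, and $\sum_e\pi^\lambda_ev_e=\langle v,m\rangle=0$ for every $\lambda$. A negative term with $\delta_e\le\tau$ would dominate all positive terms as $\lambda\searrow0$. So $v_e=0$ on these edges. If they connect $V$, then $\langle v,h\rangle=0$ for all $h\in\mathbb T$.

If they do not, let $U$ be one of their components. These edges include the support of $\pi^0$, so $r(U)=s(U)\in(0,1)$. With $v=(\mathbf 1_U,-\mathbf 1_U)$ we have $u^0\pm\epsilon v\in\mathcal S_\tau$ for small $\epsilon>0$. Hence $\mathbb E\,\sigma_\tau(G)\ge\epsilon\,\mathbb E|\langle v,G\rangle|>0$. ∎

Both conditions of Theorem 3.1 are sharp for each individual measure. The proof is given in Appendix A.

**Theorem 3.3 (Sharpness).** *Let $\mathcal X=\mathcal Y$ have at least two points and let $r=s$.*

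*(i) If $\lambda_n\mathcal N(n)\not\to0$, there is a bounded cost for which $T_n(\lambda_n)$ does not converge in law to $\sigma_0(G)$. If in addition $\lambda_n\log n\to0$, the cost can be chosen so that $T_n(\lambda_n)$ has no weak limit.*

*(ii) If $\liminf_n\lambda_n\log n<\Delta<\infty$, there is a cost with $\Delta(c)=\Delta$ for which a subsequence of $T_n(\lambda_n)$ has a non-degenerate half-normal limit.*

**Remark 3.4 (Scope and comparison to other works).** The proof of (3.1) does not use the size of the cost. It applies unchanged if $|c(x,y)|\le a(x)+b(y)$ with $a$ and $b$ integrable. If only $r$ is estimated, it gives $R_n=O_P(\mathcal N_r(n))$ without (BDD) for $s$.

On finite spaces, the recovery of (1.1) for quickly vanishing $\lambda_n$ is discussed by Bigot et al. (2019) and Klatt et al. (2020). The scale $1/\log n$ is suggested there by the exponential convergence rates of Cominetti and San Martín (1994) and Weed (2018). We claim no novelty for the case $\tau=0$ of Theorem 3.2.

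### 3.2 Distributional Limits for the Empirical Entropic Optimal Transport Plan

We say that a plan has *connected support* if its positive entries form a connected graph on $V$. This is automatic for $\lambda>0$. For such a plan and $h\in\mathbb T_{\rm fin}$, set
$$
L^\lambda h=\operatorname{argmin}\Big\{\sum_e\frac{i_e^2}{\pi^\lambda_e(m)}: i\in\ell^1(\mathcal X\times\mathcal Y),\ Ai=h\Big\}, \tag{3.2}
$$
with $0/0=0$. This is Thomson's description of an electrical current (Lyons and Peres, 2016). The minimizer exists, is unique and is linear in $h$ (Proposition 5.4).

**Theorem 3.5 (Limit law along the regularization path).** *Suppose that $\pi^0(m)$ has connected support. Then $h\mapsto(L^\lambda h)_\lambda$ extends to a bounded linear map from $\mathbb T$ to $C([0,\infty],\ell^1_{r\oplus s})$. In this space,*
$$
\Big(\sqrt n\,\big(\pi^\lambda(\hat m_n)-\pi^\lambda(m)\big)\Big)_\lambda=(L^\lambda G_n)_\lambda+o_P(1)\xrightarrow{\ \mathcal D\ }(L^\lambda G)_\lambda.
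$$
*In particular, the Gaussian limit $L^0G$ is obtained for $\lambda=0$ and for every sequence $\lambda_n\to0$.*

*Proof.* Let $\Phi_n(h)$ be the path $\lambda\mapsto\sqrt n(\pi^\lambda(m+h/\sqrt n)-\pi^\lambda(m))$. It is continuous by Proposition 2.1(iii), and $\Phi_n$ is $2$-Lipschitz by Proposition 5.1. By Proposition 5.4, $\Phi_n(h)\to(L^\lambda h)_\lambda$ uniformly for $h\in\mathbb T_{\rm fin}$. Apply Lemma 2.2. ∎

If the optimal plan is moreover unique, its support contains no cycle and is therefore a tree. Remove an edge $(x,y)$ from this tree and let $U$ be the component containing $x$. Summing the constraints in (3.2) over $U$ gives
$$
(L^0G)_{xy}=\sum_{x'\in U\cap\mathcal X}G_{x'}-\sum_{y'\in U\cap\mathcal Y}G_{y'}. \tag{3.3}
$$

The next result needs no structural assumption. Fix $\epsilon>0$, let $(\xi_z)_{z\in V}$ be independent and uniform on $[1,1+\epsilon]$, and let $m^\xi$ be the pair obtained by normalizing $(\xi_xr_x)_x$ and $(\xi_ys_y)_y$.

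**Theorem 3.6 (Unregularized plan for almost all marginals).** *For every bounded cost and almost every $\xi$, there is a bounded linear map $L\colon\mathbb T\to\ell^1_{r\oplus s}$ such that, for samples from $m^\xi$,*
$$
\sqrt n\,\big(\pi^0(\hat m_n)-\pi^0(m^\xi)\big)\xrightarrow{\ \mathcal D\ }LG^\xi.
$$
*Here $G^\xi$ is the Gaussian limit of $\sqrt n(\hat m_n-m^\xi)$.*

*Proof.* We use the slicing argument for Lipschitz maps that goes back to Mankiewicz (1973). By Proposition 5.1, the map $\xi\mapsto\pi^0(m^\xi)\in\ell^1_{r\oplus s}$ is continuous in the product topology and Lipschitz in any finite set of coordinates. The target space is a separable dual, so it has the Radon–Nikodym property. Lipschitz maps from $\mathbb R^k$ into such a space are differentiable almost everywhere (Benyamini and Lindenstrauss, 2000, Chapter 6). By Fubini's theorem, at almost every $\xi$ our map is differentiable with respect to every finite set of coordinates.

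Fix such a $\xi$ and let $h\in\mathbb T_{\rm fin}$. Then $m^\xi+th=m^{\xi+t\zeta}$, where $\zeta_x=\langle\xi,r\rangle h_x/r_x$ and $\zeta_y=\langle\xi,s\rangle h_y/s_y$. So the directional derivative of $\pi^0$ at $m^\xi$ exists and is linear on $\mathbb T_{\rm fin}$. Since $m^\xi$ satisfies (BDD), Proposition 5.1 and Lemma 2.2 conclude the proof. ∎

## 4 Examples

### 4.1 Tails of the Marginals

We have $\varphi(a)\asymp\log a$ as $a\to\infty$ and $\varphi(a)\asymp a\log(1/a)$ as $a\to0$. This gives the orders in the first three rows of Table 1.

For the last row, suppose that $n^{1/4}\lambda_n$ is unbounded. Choose $n_j$ with $\sum_j\lceil1/\lambda_{n_j}\rceil n_j^{-1/4}<1$. For each $j$, give mass $n_j^{-1/2}$ to $\lceil1/\lambda_{n_j}\rceil$ new points, and put the remaining mass on one further point. The resulting $r$ satisfies (BDD) and $\lambda_{n_j}\mathcal N_r(n_j)\ge\varphi(1)$. So Theorem 3.3(i) applies.

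### 4.2 Two Blocks

Let $r=s$ and fix a point $x_1$. Let $c(x,y)=\Delta/2$ if exactly one of $x,y$ equals $x_1$, and $c(x,y)=0$ otherwise. Then $\Delta(c)=\Delta$. The potentials are constant on the two blocks, so the EROT value is that of the induced two-point problem. There $u^0=0$ by symmetry, and $\mathcal S_\tau$ consists of the pairs $(f,-f)$ with $|f_1-f_2|\le(\Delta/2-\tau)_+$. Along any subsequence on which $\frac12\lambda_n\log n\to\tau$, Theorem 3.2 gives
$$
T_n(\lambda_n)\xrightarrow{\ \mathcal D\ }(\Delta/2-\tau)_+\,|Z|,\qquad Z\sim N\big(0,2r_{x_1}(1-r_{x_1})\big). \tag{4.1}
$$

### 4.3 A Unique Optimal Plan without a Limit Law

Let $\mathcal X=\{a,b_0,b_1\}$ with $r=(\frac12,\frac14,\frac14)$. Let $\mathcal Y=\{0,1,2,\dots\}$ with $s_0=\frac12$ and $s_k\propto2^{-k^2}$ for $k\ge1$. For $k\geq 1$ and $i\in\{0,1\}$ set
$$
c(b_i,0)=c(a,k)=0,\qquad c(b_i,k)=1/k\quad\text{if }k\equiv i\pmod 2,
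$$
and let all other costs equal $2$. There is exactly one plan of zero cost, and it has $\pi^0_{b_00}=\frac14$.

Let $D_n=\hat r_{n,b_0}+\hat r_{n,b_1}-\hat s_{n,0}$. Then $\sqrt nD_n$ converges to the non-degenerate normal variable $Z=G_{b_0}+G_{b_1}-G_0$. With probability tending to one, the empirical optimal plan sends mass $(D_n)_+$ from $\{b_0,b_1\}$ to the points $k\ge1$. It fills the largest $k$ first and uses the source of the same parity.

Along $n=4^{k^2+k}$ we have $\sqrt n\,\hat s_{n,k}\to\infty$ and $\sqrt n\sum_{j>k}\hat s_{n,j}\to0$ in probability. Hence $\sqrt n(\pi^0_{b_00}(\hat m_n)-\frac14)$ converges in law to $G_{b_0}-Z_+$ along even $k$, and to $G_{b_0}$ along odd $k$. These two limits have different means.

### 4.4 Necessity of a Weighted Norm

On $\mathbb N\times\mathbb N$, let $p_{kk}=p_{k+1,k}\propto k^{-3}$, with all other entries zero. Let $m=Ap$, and let $c$ be $0$ on the support of $p$ and $1$ elsewhere. Then (BDD) holds and $p$ is the unique optimal plan. By (3.3), $\mathbb E|(L^0G)_{kk}|\asymp1/k$. So the limit in Theorem 3.5 is not a Gaussian element of the unweighted space $\ell^1$, in contrast to the limit of HKM for fixed $\lambda>0$.

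## 5 Sensitivity Analysis

The proofs for this section are in Appendix B.

### 5.1 Bounds Independent of Cost and Regularization

In this subsection $m=(r,s)$ and $m'=(r',s')$ are arbitrary pairs of probability measures of finite entropy. We write
$$
\pi=\pi^\lambda(m),\qquad\pi'=\pi^\lambda(m'),\qquad d=\pi'-\pi,\qquad t=\tfrac12\|m-m'\|_1>0.
$$

**Proposition 5.1 (Cut inequality).** *For $\lambda\in(0,\infty)$ there is a total order $\prec$ on $V$ such that $d_{xy}>0$ implies $y\prec x$, and $d_{xy}<0$ implies $x\prec y$. For every upper set $U$ of this order,*
$$
\sum_{e\text{ with exactly one endpoint in }U}|d_e|\le t. \tag{5.1}
$$
*For all $\lambda\in[0,\infty]$, every entry of $|d|$ is at most $t$, and every row or column sum of $|d|$ is at most $2t$. In particular, $\pi^\lambda$ is $2$-Lipschitz from $\ell^1(V)$ to $\ell^1_{p\oplus q}$ for any fixed probability vectors $p,q$.*

On finite networks, related bounds belong to the ripple theory of Granot and Veinott (1985). What we need is that (5.1) holds for all cuts of a single order, since this controls the entropy of $d$.

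Define $\omega_r(t)=t\sum_x\varphi(r_x/t)$. The function
$$
(a,b)\mapsto b\,\varphi(a/b)=(a+b)\log(a+b)-a\log a-b\log b
$$
increases in both arguments. Thus $\omega_r(t)$ increases in $t$ while $\omega_r(t)/t$ decreases, and therefore
$$
\sqrt n\,\omega_r(t)\le\max(1,\sqrt n\,t)\,\mathcal N_r(n). \tag{5.2}
$$

**Proposition 5.2 (Continuity of the mutual information).** *For every cost and every $\lambda\in(0,\infty)$,*
$$
|M(\pi)-M(\pi')|\le3\big(\omega_r(t)+\omega_{r'}(t)\big).
$$

### 5.2 Limits of Difference Quotients

We now return to the population pair $m$.

**Proposition 5.3 (Difference quotients of the value).** *Let $h\in\mathbb T_{\rm fin}$.*

*(i) We always have $\limsup_n\Psi_n(h)\le\sigma_0(h)$.*

*(ii) If $\liminf_n\lambda_n\log n\ge\Delta(c)$, then $\Psi_n(h)-\langle u^{\lambda_n},h\rangle\to0$.*

*(iii) If $V$ is finite and $\frac12\lambda_n\log n\to\tau$, then $\Psi_n(h)\to\sigma_\tau(h)$.*

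**Proposition 5.4 (Difference quotients of the plan).** *Let $\pi^0(m)$ have connected support and let $h\in\mathbb T_{\rm fin}$. Then $L^\lambda h$ is well defined, linear in $h$ and continuous in $\lambda$. As $t\searrow0$,*
$$
\sup_{\lambda\in[0,\infty]}\Big\|\frac{\pi^\lambda(m+th)-\pi^\lambda(m)}t-L^\lambda h\Big\|_1\to0.
$$

## 6 Discussion

The entropic bias of the value is typically of order $\lambda$, and so it exceeds the sampling error once $\lambda\gg n^{-1/2}$. Proposition 5.2 shows that this bias varies only slowly with the marginals. For that reason it cancels in $T_n(\lambda)$ up to the much larger scale $1/\mathcal N(n)$. Similarly, Theorem 3.5 needs no rate for the convergence $\pi^\lambda\to\pi^0$, because it compares plans only at the same value of $\lambda$.

Three questions remain. Between the two regimes of Theorem 3.1 we identify the limit law only on finite spaces, and by Theorem 3.3 an extension to infinite spaces needs assumptions on the cost. For the unregularized plan, we do not characterize the exceptional marginals that still admit a limit law. Finally, the cut inequality uses only the product form (2.1), but its statistical application uses convergence in total variation. Samples from continuous measures would therefore need a different argument.

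## Appendix A. Proof of Theorem 3.3

Formula (4.1) proves (ii). It also proves (i) when $\limsup_n\lambda_n\log n>0$. We may therefore assume that
$$
\lambda_n\log n\to0,\qquad\limsup_n\lambda_n\mathcal N(n)>20\eta\quad\text{for some }\eta\in(0,1/32].
$$
Then $\mathcal X$ is infinite. We label it by $\mathbb N$ so that $r_1\ge r_2\ge\cdots$. By (BDD), $r_x\le C/x^2$. We abbreviate $t=n^{-1/2}$ and $\lambda=\lambda_n$.

The cost will contain infinitely many chains of length one between the points $1$ and $2$. At certain sample sizes, transport along one of these chains gains a non-negligible amount of entropy. At others it does not.

*Step 1: Blocks.* Fix an index $k_*\ge3$ and let $n$ be large. Divide $\{k_*,\dots,n\}$ into consecutive blocks $B_1,B_2,\dots$, closing each block as soon as its mass reaches $2t$. A remainder of mass less than $2t$ may be left. Each block is a singleton or has mass less than $4t$. Put
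$$
w_i=\log\big(|B_i|\,r(B_i)/t\big)\in[\log2,\tfrac32\log n].
$$

For a set $B$ of mass at most $4t$, concavity and the formula $\varphi(a)=\log(1+a)+a\log(1+1/a)$ give
$$
\sum_{x\in B}\varphi(r_x/t)\le4+4\log(1+|B|).
$$
For a singleton block we use $\varphi(a)\le\log(1+a)+1$. In either case $B_i$ contributes at most $10w_i$ to $\mathcal N(n)$. The remainder and the points below $k_*$ contribute $O(\log n)$. The points above $n$ contribute at most $\sum_x\varphi(Cx^{-3/2})<\infty$. Hence
$$
\mathcal N(n)\le10\sum_iw_i+O(\log n).
$$
Since $\lambda\max_iw_i\to0$, there are arbitrarily large $n$ for which some $k$ satisfies
$$
\eta\le\lambda W\le2\eta,\qquad W=w_1+\dots+w_k. \tag{A.1}
$$

Let $p^i$ be $r$ conditioned on $B_i$, and put $g_i=\log(r(B_i)/t)+H(p^i)\ge\log2$. Suppose that $i<k$ and $|B_i|>1$, and let $\rho$ be the largest mass in $B_{i+1}$. Then $|B_i|\le4t/\rho$ and $H(p^{i+1})\ge\log(2t/\rho)$. Thus $\log|B_i|\le g_{i+1}$, which also holds for singletons. Summing over $i$ gives
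$$
W\le2\sum_{i=1}^kg_i+\log n. \tag{A.2}
$$

*Step 2: The cost.* Set $B_0=\{1\}$, $B_{k+1}=\{2\}$ and $\ell_0=\ell_{k+1}=1/4$. For $1\le i\le k$ set $\ell_i=w_i/(4W)$, so that $\ell_i\ge4\lambda w_i$ by (A.1). A *chain* assigns the costs
$$
c(x,y)=c(y,x)=\ell_i+\ell_{i+1}\qquad(x\in B_i,\ y\in B_{i+1},\ 0\le i\le k).
$$
Its total length from $1$ to $2$ is one.

We construct chains inductively, starting from $k_1=3$ and $c_0=1/4$. At stage $j$ we proceed as follows.

1. Build a chain with $k_*=k_j$ at a sample size $n_j$ that exceeds all earlier ones and satisfies (A.1), $n_j^{-1/2}<r_2$ and $j\lambda_{n_j}\log n_j\le c_{j-1}$.
2. Let $c_j>0$ be the minimum of $c_{j-1}$ and the new costs. Choose $n_j'>n_j$ with $j\lambda_{n'_j}\log n'_j\le c_j$.
3. Choose $k_{j+1}>n_j$ with $\sum_{x\ge k_{j+1}}\sqrt{r_x}\le1/n'_j$.

Different chains share only the points $1$ and $2$. Finally, set $c(x,x)=0$ and let all unassigned costs equal $1$.

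Then $OT(m)=0$, and $\mathcal S_0$ consists of the pairs $(f,-f)$ with $f_x-f_y\le c_{xy}$. One such $f$ is the remaining length along a chain to the point $2$, extended by zero off the chains. Hence $\sigma_0(h_0)\ge1$ for $h_0=(\mathbf 1_{\{1\}}-\mathbf 1_{\{2\}},0)$.

Let $m'=(r',s')=m+th$ with $h\in\mathbb T_{\rm fin}$ and $n$ large, and let $f$ be bounded. Insert $u=(f-\frac\lambda2\log r',-f-\frac\lambda2\log s')$ into (2.2). Since $\sum_x\sqrt{r'_xs'_x}\le1$, we obtain
$$
EROT^\lambda(m')\ge\langle f,r'-s'\rangle+\frac\lambda2\big(H(r')+H(s')\big)-\lambda\sum_{x\ne y}\sqrt{r'_xs'_y}\,e^{(f_x-f_y-c_{xy})/\lambda}. \tag{A.3}
$$

*Step 3: The subsequence $n=n'_j$.* Take $(f,-f)\in\mathcal S_0$ and $\epsilon\in(0,1)$, and apply (A.3) to $(1-\epsilon)f$. Every pair $x\ne y$ has $c_{xy}\ge c_j$ or $x,y\ge k_{j+1}$. So the last sum in (A.3) is $O(n^{-\epsilon j}+n^{-1})=o(t)$.

The diagonal plan gives $EROT^\lambda(m)\le\lambda H(r)$, and both $H(r')$ and $H(s')$ equal $H(r)+O(t)$. Therefore $\liminf\Psi_n(h)\ge(1-\epsilon)\langle(f,-f),h\rangle$. Together with Proposition 5.3(i), this gives $\Psi_n(h)\to\sigma_0(h)$. By Lemma 2.2, the weak limit along $(n'_j)$ is $\sigma_0(G)$.

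*Step 4: The subsequence $n=n_j$.* Apply (A.3) with $f=0$ and $h=0$. Pairs outside the consecutive blocks $B_1,\dots,B_k$ of chain $j$ contribute $O(n^{-j}+n^{-1})=o(t)$ to the sum. Since $\sum_{x\in B_i}\sqrt{r_x}\le\sqrt t\,e^{w_i/2}$, the remaining pairs contribute at most
$$
2t\sum_{i=1}^{k-1}e^{-\frac72(w_i+w_{i+1})}\le\frac{kt}{64}.
$$
Thus $EROT^\lambda(m)\ge\lambda H(r)-\lambda kt/64-o(t)$.

Define $\gamma\in\Pi(m+th_0)$ by putting $t\,p^i\otimes p^{i+1}$ on $B_i\times B_{i+1}$ for $0\le i\le k$, and the remaining mass on the diagonal. Its cost is $t$. For $(X,Y)\sim\gamma$, keeping only the off-diagonal terms of the conditional entropy gives $H(Y\mid X)\ge t\sum_{i=1}^kg_i$. Since $M(\gamma)=H(r)-H(Y\mid X)$, the bounds (A.1) and (A.2) yield
$$
\Psi_n(h_0)\le1-\lambda\sum_{i=1}^kg_i+\frac{\lambda k}{64}+o(1)\le1-\frac\lambda2\sum_{i=1}^kg_i+o(1)\le1-\frac\eta4+o(1).
$$

The maps $\Psi_n$ are uniformly Lipschitz and vanish at zero. By a diagonal argument, they converge on $\mathbb T_{\rm fin}$ along a further subsequence. By Lemma 2.2, the corresponding weak limit is $\Psi(G)$ for a continuous function $\Psi$. We have $\Psi\le\sigma_0$ by Proposition 5.3(i), with strict inequality near $h_0$. As $G$ has full support in $\mathbb T$, it follows that $\mathbb E\,\Psi(G)<\mathbb E\,\sigma_0(G)$. The two subsequential limits therefore differ. ∎

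## Appendix B. Proofs for Section 5

### B.1 Proof of Proposition 5.1

By (2.1) we can write $\pi_{xy}=a_xb_ye^{-c_{xy}/\lambda}$ and $\pi'_{xy}=a'_xb'_ye^{-c_{xy}/\lambda}$ with non-negative factors. Put $\varrho_x=a'_x/a_x$ and $\varrho_y=b_y/b'_y$, with values in $[0,\infty]$ and with $0/0=1$ here. Order $V$ by $\varrho$, breaking ties by a fixed enumeration. This order has the stated sign property.

Let $U$ be an upper set. Then $d_{xy}\ge0$ if only $x$ lies in $U$, and $d_{xy}\le0$ if only $y$ does. So the left side of (5.1) equals
$$
\sum_{x\in U}(r'_x-r_x)-\sum_{y\in U}(s'_y-s_y)\le\tfrac12\|r-r'\|_1+\tfrac12\|s-s'\|_1=t.
$$

Fix a vertex $z$ and apply (5.1) to $\{z':z'\succ z\}$ and to $\{z':z'\succeq z\}$. This shows that the positive part and the negative part of $d$ at $z$ each have mass at most $t$. The remaining bounds follow, and they extend to $\lambda\in\{0,\infty\}$ by continuity. ∎

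### B.2 Proof of Proposition 5.2

The proof follows the coupling approach to entropy bounds (see Zhang, 2007), with the cut inequality taking the place of a bound on the alphabet size.

*Step 1: A coupling.* We couple $(X,Y)\sim\pi$ and $(X',Y')\sim\pi'$ in three stages.

1. Put the common mass $\pi\wedge\pi'$ on the event $(X,Y)=(X',Y')$.
2. In each column $y$, match as much as possible of $d^-_{\cdot y}$ with $d^+_{\cdot y}$. Call this event $D$.
3. Match the remaining mass arbitrarily. Call this event $E$.

Then $\mathbb P(E)=\frac12\|s-s'\|_1\le t$, and $Y=Y'$ outside $E$. On $D$ we have $X\prec Y\prec X'$. If in addition $X\preceq z\prec X'$, then one of the edges $(X,Y)$ and $(X',Y)$ crosses the cut above $z$. The laws of these two edges on $D$ are dominated by $d^-$ and $d^+$. So (5.1) gives, for every $z\in\mathcal X$,
$$
\mathbb P(D,\ X\preceq z\prec X')\le t,\qquad\mathbb P(D,\ X'=z)\le t. \tag{B.1}
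$$

*Step 2: Chain rule.* Writing $I$ for mutual information, we have
$$
\begin{aligned}
I(X;Y)&\le I(X';Y')+H(X\mid X')+I(X';Y\mid Y'),\\
H(X\mid X')&\le H(\mathbf 1_E)+H(\mathbf 1_D\mid X')+\mathbb P(E)H(X\mid E)+\mathbb P(D)H(X\mid X',D),\\
I(X';Y\mid Y')&\le H(\mathbf 1_E)+\mathbb P(E)H(X'\mid E).
\end{aligned} \tag{B.2}
$$
The function $\varphi$ is increasing and subadditive, and $\varphi(a)\ge a+a\log(1/a)$. Hence
$$
H(\mathbf 1_E)\le t\varphi(1/t)\le\min\big(\omega_r(t),\omega_{r'}(t)\big).
$$
With $q_x=\mathbb P(E,X=x)\le r_x$, we also get
$$
\mathbb P(E)H(X\mid E)\le\sum_xq_x\log(t/q_x)\le\omega_r(t).
$$
In the same way, $\mathbb P(E)H(X'\mid E)\le\omega_{r'}(t)$. The second bound in (B.1) and the monotonicity of $b\,\varphi(a/b)$ give $H(\mathbf 1_D\mid X')\le\omega_{r'}(t)$.

*Step 3: Coding along the order.* It remains to bound $\mathbb P(D)H(X\mid X',D)$. Put
$$
g_x=\mathbb P(D,X=x)\le r_x,\qquad\theta_x=\frac1t\sum_{z\in\mathcal X,\ z\prec x}g_z.
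$$
The intervals $[\theta_x,\theta_x+g_x/t)$ are disjoint. Those with $x\prec x'$ lie to the left of $\theta_{x'}$. Therefore the numbers
$$
q(x\mid x')=\int_{\theta_x}^{\theta_x+g_x/t}e^{\theta-\theta_{x'}}\,d\theta\ \ge\ \frac{g_x}t\,e^{\theta_x-\theta_{x'}}\qquad(x\prec x')
$$
sum over $x$ to at most one. By the first bound in (B.1),
$$
\mathbb E\big[\mathbf 1_D(\theta_{X'}-\theta_X)\big]=\sum_z\frac{g_z}t\,\mathbb P(D,\ X\preceq z\prec X')\le\sum_zg_z.
$$
Gibbs' inequality now yields
$$
\mathbb P(D)H(X\mid X',D)\le\mathbb E\Big[\mathbf 1_D\log\frac1{q(X\mid X')}\Big]\le\sum_xg_x\Big(1+\log\frac t{g_x}\Big)\le\omega_r(t).
$$
Inserting all bounds into (B.2) gives $M(\pi)-M(\pi')\le3\omega_r(t)+3\omega_{r'}(t)$. Exchanging $m$ and $m'$ completes the proof. ∎

### B.3 Proof of Proposition 5.3

Let $\lambda>0$ and $m'=m+th$, where $t$ is so small that $m'$ has full support. Write $u,\pi$ and $u',\pi'$ for the potentials and plans at $m$ and $m'$. By (2.1), every $\gamma\in\Pi(m')$ satisfies
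$$
\langle c,\gamma\rangle+\lambda M(\gamma)=\langle u,m'\rangle+\lambda KL(\gamma\mid\pi)-\lambda KL(r'\mid r)-\lambda KL(s'\mid s). \tag{B.3}
$$
In particular, $\pi'$ minimizes $KL(\cdot\mid\pi)$ over $\Pi(m')$. The last two divergences are $O(t^2)$ because $h$ has finite support.

Now take $t=n^{-1/2}$ and $\lambda=\lambda_n$. Using (B.3), and then the same identity with $m$ and $m'$ exchanged, we find
$$
\Psi_n(h)=\langle u,h\rangle+\frac\lambda tKL(\pi'\mid\pi)+o(1)=\langle u',h\rangle-\frac\lambda tKL(\pi\mid\pi')+o(1). \tag{B.4}
$$

*(i)* Let $\bar u$ be a pointwise cluster point of the bounded sequence $u'$. From $\pi'_e\le1$ and (2.1) we get $\bar u_e\le c_e$. Bounded convergence gives $\langle\bar u,m\rangle=\lim EROT^\lambda(m')=OT(m)$. Thus $\bar u\in\mathcal S_0$, and the second expression in (B.4) proves the claim.

*(ii)* By (B.4) it suffices to show that $\langle u'-u,h\rangle\to0$. Along a subsequence of any given subsequence, $u'-u\to v$ pointwise and $\pi\to p\in\Pi(m)$. For each edge $e$, (2.1) and Proposition 5.1 give
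$$
\lambda\log(\pi'_e/\pi_e)\to v_e,\qquad|\pi'_e-\pi_e|=O(t).
$$
So $v_e\ne0$ forces $\max(\pi_e,\pi'_e)=O(t)$. In particular, $v_e=0$ on the support of $p$.

Suppose that $|v_{xy'}|=\epsilon>0$ for some pair. Choose $y$ and $x'$ with $p_{xy},p_{x'y'}>0$. Then $v_{xy'}+v_{x'y}=v_{xy}+v_{x'y'}=0$, so one of the two terms on the left equals $\epsilon$ and the other equals $-\epsilon$. Together with (2.1), this gives
$$
e^{-\Delta(c)/\lambda}\,\pi_{xy}\pi_{x'y'}\le\pi_{xy'}\pi_{x'y}\le Ct^2e^{-(\epsilon-o(1))/\lambda}.
$$
Taking logarithms yields $\Delta(c)\ge\lambda_n\log n+\epsilon-o(1)$, which contradicts the assumption. Hence $v_e=0$ for all $e$, and $\langle v,h\rangle=0$.

*(iii)* By Proposition 5.1, $\pi'_e\le\pi_e+O(t)$. Every cluster point $\bar u\in\mathcal S_0$ of $u'$ therefore satisfies
$$
c_e-\bar u_e=-\lim\lambda\log\pi'_e\ge\min(\delta_e,\tau).
$$
By (B.4), $\limsup\Psi_n(h)\le\sigma_\tau(h)$.

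Conversely, let $\tilde u\in\mathcal S_\tau$, $\epsilon\in(0,1)$ and $v=(1-\epsilon)(\tilde u-u^0)$. Then $\langle v,m\rangle=0$ and $v_e\le(1-\epsilon)(\delta_e-\tau)_+$. The variational inequality for relative entropy gives
$$
\frac\lambda tKL(\pi'\mid\pi)\ge\langle v,h\rangle-\frac\lambda t\sum_e\pi_e\big(e^{v_e/\lambda}-1\big).
$$
Terms of the sum with $\delta_e\le\tau$ are non-positive. For the other terms,
$$
\lambda\log\big(t^{-1}\pi_ee^{v_e/\lambda}\big)\to\tau-\delta_e+v_e<0,
$$
so $t^{-1}\pi_ee^{v_e/\lambda}\to0$. By (B.4), $\liminf\Psi_n(h)\ge\langle u^0+v,h\rangle$. Let $\epsilon\searrow0$ and take the supremum over $\tilde u$. ∎

### B.4 Proof of Proposition 5.4

*Step 1: The limiting problem.* Fix $\lambda\in[0,\infty]$ and put $p=\pi^\lambda(m)$ and $J(i)=\frac12\sum_ei_e^2/p_e$. The arrays with $J(i)<\infty$ form a Hilbert space, which embeds continuously in $\ell^1$ by the Cauchy–Schwarz inequality. Since the support of $p$ is connected, the equation $Aj=h$ has a finitely supported solution in this space, obtained by adding alternating paths. So $L^\lambda h$ is the element of least norm in a non-empty closed affine subspace. It is therefore unique and linear in $h$.

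We claim that the finitely supported elements of $\ker A$ are dense in $\ker A$. Let $\zeta\in\ker A$ be orthogonal to all of them. Then $\zeta_e/p_e$ has alternating sum zero along every cycle in the support of $p$. Hence $\zeta_{xy}=p_{xy}(f_x-f_y)$ for some $f\colon V\to\mathbb R$. As $\zeta\in\ell^1$ and $A\zeta=0$,
$$
0=\sum_{x,y}\zeta_{xy}(\arctan f_x-\arctan f_y).
$$
Every term is non-negative, and positive unless $\zeta_{xy}=0$. So $\zeta=0$, which proves the claim. Consequently, $J(L^\lambda h)$ is the infimum of $J(j)$ over the finitely supported solutions of $Aj=h$.

*Step 2: Compactness.* Let $t_k\to0$ and $\ell_k\to\lambda$, with $t_k,\ell_k\in(0,\infty)$. Put
$$
p^k=\pi^{\ell_k}(m),\qquad i^k=\big(\pi^{\ell_k}(m+t_kh)-p^k\big)/t_k.
$$
Then $p^k\to p$ in $\ell^1$. By (B.3), $i^k$ minimizes
$$
J_k(i)=t_k^{-2}\sum_ep^k_e\,\psi(t_ki_e/p^k_e),\qquad\psi(a)=(1+a)\log(1+a)-a,
$$
subject to $Ai=h$ and $p^k+t_ki\ge0$.

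Every finitely supported $j$ with $Aj=h$ and $J(j)<\infty$ is admissible for large $k$, and $J_k(j)\to J(j)$. Step 1 therefore gives $\limsup_kJ_k(i^k)\le J(L^\lambda h)$. The inequality $\psi(a)\ge a^2/(2+2a/3)$ for $a\ge-1$ yields
$$
\sum_e\frac{(i^k_e)^2}{p^k_e+t_ki^k_e/3}\le2J_k(i^k)\le C. \tag{B.5}
$$
The denominators sum to one, so $\|i^k\|_1\le\sqrt C$ by the Cauchy–Schwarz inequality. Applying the same inequality on an arbitrary set $F$ of edges gives
$$
\Big(\sum_{e\in F}|i^k_e|\Big)^2\le C\big(p^k(F)+t_k\sqrt C\big).
$$
Hence $(i^k)$ is relatively compact in $\ell^1$.

*Step 3: Identification of the limit.* Every cluster point $i$ satisfies $Ai=h$. By (B.5) and Fatou's lemma, it also satisfies $J(i)\le J(L^\lambda h)$. Thus $i^k\to L^\lambda h$ in $\ell^1$.

For fixed $t$, the difference quotient is continuous in the regularization parameter. So this convergence remains valid for sequences $\ell_k$ in $[0,\infty]$. We have thus shown convergence along all sequences $(t_k,\ell_k)\to(0,\lambda)$. As $[0,\infty]$ is compact, it follows that the limit is continuous in $\lambda$ and that the convergence is uniform. ∎
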